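\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\KSp}{\mathrm{KSp}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

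\begin{document}

\title{A short proof of the universal property of symplectic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Galatius and Venkatesh characterized the Galois module $\KSp_{4k-2}(\Z;\Z_p)$, for odd $p$, as a universal extension of $\Z_p(2k-1)$ by a trivial module. We give a short proof of their theorem.

The main point is that, with finite coefficients, the Galois orbit of a single class generates the module. In place of the main theorem of complex multiplication over $\Q$ we need only the Frobenius congruence of Shimura and Taniyama, whose proof is included.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and results}
Let $p$ be an odd prime, and let $\mathcal{A}_g$ be the moduli stack of principally polarized abelian varieties of dimension $g$. This stack is defined over $\Q$, and its complex orbifold is a classifying space for $\Sp_{2g}(\Z)$. Hence $\Aut(\C)$ acts on the homology groups
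\[
H_i(\Sp_{2g}(\Z);\Z_p).
\]
By a theorem of Charney \cite{Cha} they stabilize as $g$ grows. The action also exists on the corresponding homotopy groups, the symplectic $K$-groups $\KSp_i(\Z;\Z_p)$, whose definition is recalled in \S\ref{ss:def}. In degree $4k-2$ the Chern character of the Hodge bundle defines a homomorphism $c_H$ from this group to $\Z_p$. Feng, Galatius and Venkatesh \cite{FGV} determined the action in these degrees, and our purpose is to give a simpler proof of their result.

\subsubsection{Statement of the theorem}
For a power $q$ of $p$, let $H_q\subset\C$ be the maximal unramified abelian $p$-extension of $\Q(e^{2\pi i/q})$. Put $H_\infty=\bigcup_q H_q$ and $\Gamma=\Gal(H_\infty/\Q)$.

\begin{quote}
\textbf{Main theorem} (\cite{FGV}; see Theorem \ref{thm:main}). Let $k\geq1$.
\begin{itemize}
\item[(i)] $c_H$ is an $\Aut(\C)$-equivariant surjection of $\KSp_{4k-2}(\Z;\Z_p)$ onto $\Z_p(2k-1)$.
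\item[(ii)] Its kernel is a finite $p$-group, fixed pointwise by $\Aut(\C)$.
\item[(iii)] $\Aut(\C)$ acts through $\Gamma$, and
\[
0\to\Ker(c_H)\to\KSp_{4k-2}(\Z;\Z_p)\to\Z_p(2k-1)\to0
\]
admits a unique morphism to every extension of $\Z_p(2k-1)$ by a $\Z_p[\Gamma]$-module with trivial action.
\end{itemize}
\end{quote}

Morphisms of extensions are required to induce the identity on $\Z_p(2k-1)$. In (iii) we need no completeness or continuity assumption on the target.

\subsection{Symplectic $K$-theory and its Galois action}\label{ss:def}
We follow the definitions of \cite[\S1.2 and \S3]{FGV}. The spectrum $\KSp(\Z)$ is the group completion of the groupoid of unimodular symplectic lattices under orthogonal sum. The base component of its infinite loop space is $B\Sp_\infty(\Z)^+$, and its homotopy groups are finitely generated. There are spectrum maps
\[
c_B\colon\KSp(\Z)\to K(\Z),\qquad c_H\colon\KSp(\Z)\to ku.
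\]
The \emph{Betti map} $c_B$ forgets the form. The \emph{Hodge map} $c_H$ comes from $\Sp_{2g}(\Z)\subset\Sp_{2g}(\R)\simeq U(g)$. On $\pi_{4k-2}$ it is the Chern character mentioned above, up to a sign which has no effect on the theorem.

For $g\geq3$ the $p$-completion $Y_g=B\Sp_{2g}(\Z)^\wedge_p$ is simply connected, and
\[
\KSp_i(\Z;\Z_p)=\varinjlim_g\pi_i(Y_g),\qquad \KSp_i(\Z;\Z/q)=\varinjlim_g\pi_i(Y_g;\Z/q)\qquad(i\geq2).
\]
The first group is the inverse limit of the second over $q$. The space $Y_g$ is also the $p$-completed \'etale homotopy type of $\mathcal{A}_g\times_\Q\Spec\C$ \cite{AM,Fri}. An element $\gamma\in\Aut(\C)$ acts on it through $1\times\Spec(\gamma^{-1})$. Stabilization is given by the product with an elliptic curve over $\Q$, so we obtain compatible actions on all the groups above.

We use one property of this action. Let a finite group $G$ act on a principally polarized complex abelian variety $A$ of dimension $g\geq 3$, preserving the polarization. The representation $H_1(A;\Z)$ gives a map $f_A\colon BG\to Y_g$. The conjugate $\gamma A=A\otimes_{\C,\gamma}\C$ inherits the polarization and the action, and
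\begin{equation}\label{eq:natural}
\gamma\circ f_A\simeq f_{\gamma A}.
\end{equation}
Indeed, $A$ and $\gamma A$ define morphisms of stacks $BG\times\Spec\C\to\mathcal{A}_g\times_\Q\Spec\C$ which are intertwined by $1\times\Spec(\gamma^{-1})$. On the \'etale homotopy type $BG$ of the source, this automorphism induces the identity.

\subsection{Method of proof and outline}
Put $n=2k-1$. Like \cite{FGV}, we work modulo $q$ and use \emph{CM classes}: a principally polarized abelian variety $A$ with complex multiplication by $\Z[e^{2\pi i/q}]$ gives an element $x\in\KSp_{2n}(\Z;\Z/q)$. Its image under $c_H$ is determined by $\Lie A$. Its image under $c_B$ is obtained from the ideal class of $H_1(A;\Z)$ by a surjection $\tau$ from the class group to $K_{2n}(\Z;\Z/q)$. These classes, the formulas for their images and the use of $\tau$ are all due to \cite{FGV}. We prove what we need about them, and assume no result of that paper.

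From there the original proof has three stages. It constructs enough polarized CM abelian varieties to generate the group. It computes the action of every automorphism of $\C$ on them, by the theorem of Langlands, Tate and Deligne. Finally it identifies the resulting cocycle with a universal one in relative group homology.

We replace these stages by one formula. If $\sigma\in\Aut(\C)$ \emph{fixes} $e^{2\pi i/q}$, and $\mf b_\sigma$ is the ideal class attached to it by class field theory, then
\[
c_B(\sigma x-x)=-c_H(x)\,\tau(\mf b_\sigma).
\]
This comes from the Frobenius isogeny of a reduction of $A$. When $c_H(x)$ is a unit, the right side takes every value. The conjugates of $x$ then generate a subgroup as large as a theorem of Karoubi allows, so they generate everything. The kernel of $c_H$ consists of the differences $\sigma x-x$, and these are Galois invariant because the Artin map is equivariant. For the universal property there is no need to compute with automorphisms that move $e^{2\pi i/q}$, since their action is determined by that of their commutators with complex conjugation.

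The sections are as follows.
\begin{itemize}
\item \S\ref{sec:K}, \emph{$K$-theory.} We state the two deep inputs, Karoubi's theorem and the Quillen--Lichtenbaum theorem, both of which are also inputs to \cite{FGV}. We then find the image and kernel of $\tau$. Right exactness of $H^2$ takes the place of Poitou--Tate duality.
\item \S\ref{sec:CM}, \emph{CM abelian varieties.} We construct one principally polarized variety and prove the Frobenius congruence.
\item \S\ref{sec:orbit}, \emph{One orbit generates.} This is the main step. A wreath product argument lets us work from \eqref{eq:natural}, without the Galois action on the spectrum constructed in the appendix of \cite{FGV}.
\item \S\ref{sec:main}, \emph{The main theorem.} We pass to the limit and check the universal property.
\end{itemize}

\subsection{Notation}
Throughout, $n=2k-1$ is odd and positive. Until Remark \ref{rem:finite}, $q$ is a power of $p$ with $q>3$.
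\begin{itemize}
\item $V=\KSp_{2n}(\Z;\Z_p)$ and $V_q=\KSp_{2n}(\Z;\Z/q)$.
\item $\chi\colon\Aut(\C)\to\Z_p^\times$ is the cyclotomic character, $\Z_p(n)$ is $\Z_p$ with the action $\chi^n$, and $c$ is complex conjugation.
\item $\zeta=e^{2\pi i/q}$, $\mu_q=\langle\zeta\rangle$, $F=\Q(\zeta)$, $\OO=\Z[\zeta]$ and $2d=[F:\Q]$. For $a\in(\Z/q)^\times$, the automorphism $\sigma_a$ of $F$ sends $\zeta$ to $\zeta^a$.
\item $r$ is a fixed integer which is a primitive root modulo every power of $p$, and $\theta=r^n\sigma_r-1$.
\item $\Cl$ is the class group of $\OO$. For $\sigma\in\Aut(\C/F)$, the class $\mf b_\sigma\in\Cl$ is the one whose Artin symbol (arithmetic Frobenius) agrees with $\sigma$ on the Hilbert class field.
\end{itemize}
By class field theory, $\sigma\mapsto\mf b_\sigma$ is surjective, induces $\Gal(H_q/F)\cong\Cl\otimes\Z_p$, and satisfies $\mf b_{\gamma\sigma\gamma^{-1}}=\gamma\mf b_\sigma$ for $\gamma\in\Aut(\C)$.

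\section{Recollections on $K$-theory}\label{sec:K}

The goal of this section is to bound the order of $V_q$ in terms of $K_{2n}(\Z;\Z/q)$, and to present the latter as a quotient of $\Cl$. For standard facts on $K$-theory we refer to \cite{Wei}. In particular, the groups $K_i(\Z)$ are finitely generated (Quillen) and $K_{2n}(\Z)$ is finite (Borel).

\subsection{Karoubi's theorem}
For $i\geq1$ there is an isomorphism
\[
\KSp_i(\Z)[\tfrac12]\cong K_i(\Z)[\tfrac12]^+\oplus W_i,
\]
where $+$ denotes the summand fixed by duality, and $W_i$ is $\Z[\frac12]$ if $i\equiv2\bmod4$ and zero otherwise (\cite{Kar}; see also \cite{CDH}). For any spectrum, $\pi_{2n}(-;\Z/q)$ is an extension of the $q$-torsion in $\pi_{2n-1}$ by $\pi_{2n}/q$. We shall use only the resulting inequality
\begin{equation}\label{eq:bound}
|V_q|\leq q\cdot|K_{2n}(\Z;\Z/q)|.
\end{equation}

\subsection{The Bott element}\label{ss:bott}
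As $q>3$, the mod $q$ homotopy groups of a commutative ring spectrum form a graded commutative ring \cite{Oka}. The ring spectrum $\Sigma^\infty_+B\mu_q$ has $\pi_1=\Z/2\oplus\mu_q$ and $\pi_2=\Z/2$. So the Bockstein identifies $\pi_2(\Sigma^\infty_+B\mu_q;\Z/q)$ with $\mu_q$. Let $\beta$ correspond to $\zeta$. By naturality, the $a$th power map of $\mu_q$ sends $\beta$ to $a\beta$.

The inclusions of $\mu_q$ in $\OO^\times$ and in $U(1)$ give maps of ring spectra from $\Sigma^\infty_+B\mu_q$ to $K(\OO)$ and to $ku$. We also write $\beta$ for the image in $K_2(\OO;\Z/q)$, so that $\sigma_a\beta=a\beta$. The class $\beta$ is carried by the $2$-skeleton $S^1\cup_qD^2$ of $B\mu_q$, on which the tautological line bundle has first Chern class $\pm1\in\Z/q$. Its image in $\pi_2(ku;\Z/q)$ is therefore the reduction of a generator $u$ of $\pi_2(ku)$. We identify $\pi_{2n}(ku)$ with $\Z$ by means of $u^n$.

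\subsection{\'Etale descent}
Let $S=\Spec\Z[1/p]$ and $S'=\Spec\OO[1/p]$. The map $f\colon S'\to S$ is a finite \'etale Galois cover, with group generated by $\sigma_r$. Let $\KK$ be the \'etale sheafification of the presheaf of spectra $K/q$ on $S$. We use the following facts, for $U=S$ or $S'$.
\begin{itemize}
\item The nonzero homotopy sheaves of $\KK$ are $\pi_{2j}\KK=\mu_q^{\otimes j}$ for $j\geq0$, generated over $S'$ by $\beta^j$ (Gabber and Suslin).
\item There is a descent spectral sequence $H^s(U,\pi_t\KK)\Rightarrow\pi_{t-s}\KK(U)$ \cite[Theorem 1.3]{CM}. It comes from the Postnikov tower, so it is natural for maps of sheaves.
\item The map $K_i(U;\Z/q)\to\pi_i\KK(U)$ is bijective for $i\geq1$ and injective for $i=0$. This is the Quillen--Lichtenbaum theorem, a consequence of the work of Rost and Voevodsky; see \cite[Theorem 1.2]{CM}.
\item $H^s(U,-)$ vanishes for $s>2$ on finite locally constant sheaves of $\Z/q$-modules. The Brauer group of $S'$ is zero, since $F$ has no real place and just one place above $p$. See \cite[\S8.3]{NSW}.
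\end{itemize}
The spectral sequence thus reduces, for $j\geq0$, to exact sequences
\begin{equation}\label{eq:descent}
0\to H^2(U,\mu_q^{\otimes(j+1)})\to\pi_{2j}\KK(U)\to H^0(U,\mu_q^{\otimes j})\to0.
\end{equation}

\subsection{The transfer}
Let $\tr\colon K_*(\OO;\Z/q)\to K_*(\Z;\Z/q)$ be induced by restriction of scalars, and define
\[
\tau\colon\Cl\to K_{2n}(\Z;\Z/q),\qquad\tau(\mf a)=\tr([\mf a]\,\beta^n).
\]
The next statement corresponds to \cite[\S\S2.7--2.8]{FGV}. Descriptions of this kind go back to Soul\'e \cite{Sou} and Schneider \cite{Sch}.

\begin{proposition}\label{prop:tau}
The map $\tau$ is a homomorphism satisfying $\tau(\sigma_a\mf a)=a^{-n}\tau(\mf a)$, and the sequence
\[
\Cl/q\xrightarrow{\ \theta\ }\Cl/q\xrightarrow{\ \tau\ }K_{2n}(\Z;\Z/q)\to0
\]
is exact.
\end{proposition}

\begin{proof}
We have $\tr\circ\,\sigma_a=\tr$ and $\sigma_a([\mf a]\beta^n)=a^n[\sigma_a\mf a]\beta^n$, which gives the formula. Taking $a=-1$ and $\mf a=\OO$ shows that $\tr(\beta^n)=0$. Hence $\tau(\mf a)=\tr(([\mf a]-1)\beta^n)$, and this is additive in $\mf a$.

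For exactness we may invert $p$. This does not change $\Cl$, since the prime above $p$ is principal. It does not change $K_{2n}(\Z;\Z/q)$, by localization and the vanishing of $K_i(\F_p;\Z/q)$ for $i>0$. Put $M=\mu_q^{\otimes(n+1)}$.

The map $\mf a\mapsto[\mf a]-1$ embeds $\Cl/q$ in $K_0(S';\Z/q)=\Z/q\oplus\Cl/q$, and hence in $\pi_0\KK(S')$. The image has rank zero, so it lies in the subgroup $H^2(S',\mu_q)$ of \eqref{eq:descent}. It is that whole subgroup, because the Kummer sequence gives $|H^2(S',\mu_q)|=|\Cl/q|$. Over $S'$, multiplication by $\beta^n$ is a map $\Sigma^{2n}\KK\to\KK$ which identifies the homotopy sheaf $\mu_q$ with $M$. Therefore $\mf a\mapsto([\mf a]-1)\beta^n$ is an isomorphism
\[
\Cl/q\xrightarrow{\ \sim\ }H^2(S',M)\subset K_{2n}(S';\Z/q).
\]
It carries $\theta$ to $\sigma_r-1$. On $S$ we have $H^0(S,\mu_q^{\otimes n})=0$ because $n$ is odd, so $K_{2n}(S;\Z/q)=H^2(S,M)$.

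Restriction of scalars commutes with \'etale base change, so the transfer comes from a map of sheaves $f_*f^*\KK\to\KK$. Where the cover splits, this is the sum map on a finite product of copies of $\KK$. It therefore induces the trace $f_*f^*M\to M$ on homotopy sheaves. The sequence
\[
f_*f^*M\xrightarrow{\sigma_r-1}f_*f^*M\to M\to0
\]
is exact on stalks. Applying the right exact functor $H^2(S,-)$ gives the sequence in the statement.
\end{proof}

\section{Review of CM abelian varieties}\label{sec:CM}

This section proves the two classical facts about complex multiplication that we need. The elementary background can be found in \cite[\S1]{Mil}.

By a \emph{CM variety} we mean a complex abelian variety $A$ of dimension $d$ with an action of $\OO$. The eigenvalues of $\zeta$ on $\Lie A$ are the $\zeta^a$ with $a$ in a set $\Phi$ of representatives for $(\Z/q)^\times/\{\pm1\}$. Such a set is called a \emph{type}. The $\OO$-module $H_1(A;\Z)$ is isomorphic to a fractional ideal $\mf a$, whose class we denote by $[A]\in\Cl$. Then $A\cong\C^\Phi/\mf a$, where $\mf a$ is embedded by $(\sigma_a)_{a\in\Phi}$, so $\Phi$ and $[A]$ determine $A$. For $\gamma\in\Aut(\C)$ we have $\Lie(\gamma A)=\Lie A\otimes_{\C,\gamma}\C$, and so $\gamma A$ has type $\chi(\gamma)\Phi$.

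A \emph{polarized CM variety} is a CM variety with a $\mu_q$-invariant principal polarization. For a type $\Phi$ put
\[
s(\Phi)=\sum_{a\in\Phi}a^n\in\Z/q.
\]

\subsection{Construction of one polarized variety}
Both ingredients of the following lemma, the exchange of $1$ with $-1$ and the ramification at $p$, are also used in \cite[\S4.4 and \S5.1]{FGV}.

\begin{lemma}\label{lem:exists}
There is a polarized CM variety whose type $\Phi$ has $s(\Phi)\in(\Z/q)^\times$.
\end{lemma}

\begin{proof}
Exchanging $1$ and $-1$ in a type changes $s$ by $\pm2$, so we can choose $\Phi$ with $s(\Phi)$ a unit. By weak approximation there is $\xi\in F$ with $\bar\xi=-\xi$ and $\operatorname{Im}\sigma_a(\xi)>0$ for $a\in\Phi$. For any fractional ideal $\mf a$, the pairing $\mathrm{Tr}_{F/\Q}(\xi x\bar y)$ is a $\mu_q$-invariant rational Riemann form on $\C^\Phi/\mf a$. It is a principal polarization if $\xi\mf d\mf a\bar{\mf a}=\OO$, where $\mf d$ is the different of $F$.

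Let $F^+$ be the real subfield of $F$. The different of $F/F^+$ is generated by the purely imaginary element $\zeta-\zeta^{-1}$, so $\xi\mf d$ is extended from a fractional ideal of $F^+$. The quadratic extension $F/F^+$ ramifies above $p$, so it is linearly disjoint from the narrow Hilbert class field of $F^+$. By class field theory, the norm maps $\Cl$ onto the narrow class group of $F^+$. We can therefore choose $\mf a$ with $\xi\mf d\mf a\bar{\mf a}=t\OO$ for a totally positive $t\in F^+$. Now replace $\xi$ by $\xi/t$.
\end{proof}

\subsection{The Frobenius congruence}
The next statement and its proof are due to Shimura and Taniyama \cite{ST}. Polarizations play no role in it.

\begin{proposition}\label{prop:ST}
If $A$ is a CM variety of type $\Phi$ and $\sigma\in\Aut(\C/F)$, then
\[
[\sigma A]=[A]\cdot\prod_{a\in\Phi}(\sigma_a^{-1}\mf b_\sigma)^{-1}.
\]
\end{proposition}

\begin{proof}
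We use two standard facts about an abelian variety $B$ of dimension $d$ with $\OO$-action, over any field. First, $\End_\OO(B)=\OO$, and hence $\Hom_\OO(B,\mf c\otimes_\OO B)=\mf c$ for a fractional ideal $\mf c$. Second, for a nonzero ideal $\mf n\subset\OO$, the isogeny $B\to\mf n^{-1}\otimes_\OO B$ has kernel $B[\mf n]$, of order $|\OO/\mf n|$.

As $\sigma A$ has type $\Phi$, there is an $\OO$-linear isomorphism $\sigma A\cong\mf c\otimes_\OO A$, where $\mf c$ represents $[\sigma A][A]^{-1}$. CM varieties and their homomorphisms descend to $\overline\Q$. So we may suppose that $A$, its $\OO$-action and this isomorphism are defined over a finite Galois extension $L$ of $\Q$ containing the Hilbert class field of $F$. By Chebotarev's theorem, $\sigma|_L$ is the Frobenius of an unramified prime $\mf L$ at which $A$ has good reduction $B$. Its residue characteristic $\ell$ splits completely in $F$, and $\mf l=\mf L\cap\OO$ represents $\mf b_\sigma$. The reduction of $\sigma A$ is the Frobenius twist $B^{(\ell)}$.

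The algebra $\OO/\ell\cong\F_\ell^{2d}$ acts on $\Lie B$ by the characters $\sigma_a\bmod\mf l$, for $a\in\Phi$. Hence the ideal $\mf n=\prod_{a\in\Phi}\sigma_a^{-1}\mf l$ annihilates $\Lie B$, and so it annihilates the kernel of the Frobenius isogeny $B\to B^{(\ell)}$. That kernel and $B[\mf n]$ both have order $\ell^d$, so they are equal. Thus
\[
\mf c\otimes_\OO B\cong B^{(\ell)}\cong\mf n^{-1}\otimes_\OO B.
\]
Applying $\Hom_\OO(B,-)$ gives $\mf c\cong\mf n^{-1}$.
\end{proof}

\section{One Galois orbit generates symplectic $K$-theory}\label{sec:orbit}

We now define CM classes, and use the conjugates of one of them to determine both the group $V_q$ and the action on it.

\subsection{CM classes}
Let $A$ be a polarized CM variety. The action of $\mu_q$ on the symplectic lattice $H_1(A;\Z)$ gives a map $B\mu_q\to\Omega^\infty\KSp(\Z)$, with adjoint
\[
\phi_A\colon\Sigma^\infty_+B\mu_q\to\KSp(\Z).
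\]
The \emph{CM class} of $A$ is $x(A)=\phi_A(\beta^n)\in V_q$.

\begin{lemma}\label{lem:class}
If $A$ has type $\Phi$ and $\gamma\in\Aut(\C)$, then
\[
c_H(x(A))=s(\Phi),\qquad c_B(x(A))=\tau([A]),\qquad\gamma\,x(A)=x(\gamma A).
\]
\end{lemma}

\begin{proof}
The polarization makes $H_1(A;\R)=\Lie A$ a unitary representation of $\mu_q$. So $c_H\circ\phi_A$ is the sum of the maps to $ku$ defined by the characters $\zeta\mapsto\zeta^a$, for $a\in\Phi$. By \S\ref{ss:bott} these send $\beta^n$ to $a^nu^n$, which proves the first formula.

If $H_1(A;\Z)\cong\mf a$, then $c_B\circ\phi_A$ is the composite of $\Sigma^\infty_+B\mu_q\to K(\OO)$, multiplication by $[\mf a]$, and $\tr$. This proves the second.

For the third, let $G_m=\mu_q\wr\Sigma_m$ act on the principally polarized variety $A^m$. By the Barratt--Priddy--Quillen theorem \cite{Seg}, $\Sigma^\infty_+B\mu_q$ is the group completion of $\coprod_mBG_m$, the free symmetric monoidal groupoid on $B\mu_q$. The base component of its infinite loop space is $\varinjlim_mBG_m^+$. In these terms $\phi_A$ is induced by the representations $H_1(A^m;\Z)$ of the groups $G_m$.

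The Moore space $P=S^{2n-1}\cup_qD^{2n}$ is a finite complex, so $\beta^n$ is represented by a map $b\colon P\to BG_m^+$ for some $m\geq5$. This map does not depend on $A$. Since $Y_{dm}$ is simply connected, $f_{A^m}\colon BG_m\to Y_{dm}$ has an extension $f^+_{A^m}$ to $BG_m^+$, unique up to homotopy. Then $f^+_{A^m}\circ b$ represents $x(A)$. By \eqref{eq:natural} and uniqueness, $\gamma\circ f^+_{A^m}\simeq f^+_{(\gamma A)^m}$. Composing with $b$ gives the formula.
\end{proof}

\subsection{The orbit of a CM class}

\begin{proposition}\label{prop:orbit}
\leavevmode
\begin{itemize}
\item[(a)] The $\Aut(\C/F)$-orbit of a single CM class generates $V_q$, and
\[
(c_H,c_B)\colon V_q\to\Z/q\oplus K_{2n}(\Z;\Z/q)
\]
is an isomorphism.
\item[(b)] For $y\in V_q$, $\gamma\in\Aut(\C)$ and $\sigma\in\Aut(\C/F)$,
\begin{equation}\label{eq:key}
c_H(\gamma y)=\chi(\gamma)^nc_H(y),\qquad c_B(\sigma y-y)=-c_H(y)\,\tau(\mf b_\sigma).
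\end{equation}
\item[(c)] $\Aut(\C/H_q)$ acts trivially on $V_q$, and $\Aut(\C)$ acts trivially on the kernel $T_q$ of $c_H\colon V_q\to\Z/q$.
\end{itemize}
\end{proposition}

\begin{proof}
We first check \eqref{eq:key} for a CM class $y=x(A)$ of any type $\Phi$, using Lemma \ref{lem:class}. The first identity holds because $\gamma A$ has type $\chi(\gamma)\Phi$. For the second, Propositions \ref{prop:ST} and \ref{prop:tau} give
\[
c_B(\sigma y-y)=\tau([\sigma A])-\tau([A])=-\sum_{a\in\Phi}\tau(\sigma_a^{-1}\mf b_\sigma)=-s(\Phi)\,\tau(\mf b_\sigma).
\]

By Lemma \ref{lem:exists} there is a CM class $x$ for which $s=c_H(x)$ is a unit. The map $(c_H,c_B)$ sends
\[
x\mapsto(s,c_B(x)),\qquad\sigma x-x\mapsto(0,-s\,\tau(\mf b_\sigma)).
\]
As $\sigma$ varies, $\tau(\mf b_\sigma)$ runs through $K_{2n}(\Z;\Z/q)$. So the subgroup generated by the orbit of $x$ maps onto $\Z/q\oplus K_{2n}(\Z;\Z/q)$. By \eqref{eq:bound}, this subgroup is $V_q$ and the map is bijective. This proves (a). It also proves (b), since \eqref{eq:key} is additive in $y$.

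If $\sigma$ fixes $H_q$, then $\mf b_\sigma$ has order prime to $p$ and $\tau(\mf b_\sigma)=0$. By (a) and (b), $\sigma$ acts trivially. Finally, by the last display every $t\in T_q$ has the form $\sigma x-x$. For $\gamma\in\Aut(\C)$ we have $\gamma t=(\gamma\sigma\gamma^{-1})\gamma x-\gamma x$, so
\[
c_B(\gamma t)=-c_H(\gamma x)\,\tau(\gamma\mf b_\sigma)=-\chi(\gamma)^ns\cdot\chi(\gamma)^{-n}\tau(\mf b_\sigma)=c_B(t).
\]
Since $\gamma t\in T_q$ and $c_B$ is injective on $T_q$, we get $\gamma t=t$.
\end{proof}

\begin{remark}
The only property of the action used in this proof is $\gamma\,x(A)=x(\gamma A)$. This is a special case of the property by which \cite[\S6.2]{FGV} characterizes the action coming from the spectrum. Since CM classes generate, that action agrees with the one in \S\ref{ss:def}.
\end{remark}

\section{The main theorem and its proof}\label{sec:main}

In this section an \emph{extension} is an exact sequence of $\Z_p[\Gamma]$-modules
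\[
0\to N\to E\to\Z_p(n)\to0
\]
with trivial action on $N$. A morphism of extensions is a $\Z_p[\Gamma]$-linear map over $\Z_p(n)$. Such a map is automatically continuous for the $p$-adic topologies.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime, $n=2k-1\geq1$ and $V=\KSp_{2n}(\Z;\Z_p)$.
\begin{itemize}
\item[(i)] $c_H\colon V\to\Z_p(n)$ is an $\Aut(\C)$-equivariant surjection.
\item[(ii)] $T=\Ker(c_H)$ is a finite $p$-group, fixed pointwise by $\Aut(\C)$.
\item[(iii)] $\Aut(\C)$ acts on $V$ through a continuous action of $\Gamma$, and $0\to T\to V\to\Z_p(n)\to0$ is an initial extension. It has a unique $\langle c\rangle$-equivariant splitting, and is also initial among extensions equipped with such a splitting.
\end{itemize}
\end{theorem}

\subsection{Extensions and their cocycles}
Let $X$ be the kernel of $\chi\colon\Gamma\to\Z_p^\times$. It is the inverse limit of the finite abelian $p$-groups $X_q=\Gal(H_q/\Q(\mu_q))$, and hence also of the groups $X_q/q$. We write it additively. Conjugation by an element of $\Gamma$ with cyclotomic character $r$ defines an automorphism $\sigma_r$ of $X$, and we again put $\theta=r^n\sigma_r-1$.

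In any extension, $c$ acts by $1$ on $N$ and by $-1$ on $\Z_p(n)$. As $p$ is odd, $1\in\Z_p(n)$ has a unique lift $e\in E$ with $ce=-e$. So every extension has a unique $\langle c\rangle$-equivariant splitting $E=N\oplus\Z_pe$, and every morphism respects it. Define
\[
\kappa_E\colon\Gamma\to N,\qquad\kappa_E(\gamma)=\gamma e-\chi(\gamma)^ne.
\]

\begin{lemma}\label{lem:ext}
The restriction of $\kappa_E$ to $X$ is a homomorphism which vanishes on $\theta X$. Morphisms of extensions $E\to E'$ correspond bijectively to $\Z_p$-linear maps $h\colon N\to N'$ such that $h\circ\kappa_E=\kappa_{E'}$ on $X$.
\end{lemma}

\begin{proof}
For $\sigma\in X$, the operator $\sigma-1$ sends any lift of $z\in\Z_p(n)$ to $z\,\kappa_E(\sigma)$. It follows that $\kappa_E$ is additive on $X$, and that
\[
\kappa_E(\gamma\sigma\gamma^{-1})=\gamma(\sigma-1)\gamma^{-1}e=\chi(\gamma)^{-n}\kappa_E(\sigma).
\]
This proves the first assertion.

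A morphism sends $e$ to $e'$, so it is the same as a linear map $h\colon N\to N'$ with $h\circ\kappa_E=\kappa_{E'}$ on all of $\Gamma$. For $\gamma\in\Gamma$ we have
\[
c\gamma c\,e=-c\bigl(\chi(\gamma)^ne+\kappa_E(\gamma)\bigr)=\gamma e-2\kappa_E(\gamma).
\]
The commutator $\gamma^{-1}c\gamma c$ lies in $X$, and applying $\gamma^{-1}$ gives
\[
\kappa_E(\gamma^{-1}c\gamma c)=-2\kappa_E(\gamma).
\]
The same holds for $E'$. So if $h\circ\kappa_E$ and $\kappa_{E'}$ agree on $X$, they agree on $\Gamma$.
\end{proof}

\subsection{Proof of (i) and (ii)}
We have $V=\varprojlim V_q$, and inverse limits of finite groups are exact. Proposition \ref{prop:orbit} therefore gives (i), and shows that the action on $T=\varprojlim T_q$ is trivial. It also shows that $c_B$ identifies $T$ with $\varprojlim K_{2n}(\Z;\Z/q)=K_{2n}(\Z)\otimes\Z_p$, which is a finite $p$-group.

\subsection{Proof of (iii)}
The action on $V_q$ factors through $\Gal(H_q/\Q)$, so the action on $V$ comes from a continuous action of $\Gamma$. Thus $V$ is an extension. Let $v\in V$ be the lift of $1$ with $cv=-v$, and let $v_q$ be its image in $V_q$. By \eqref{eq:key} we have $c_B(\sigma v_q-v_q)=-\tau(\mf b_\sigma)$. Since $X_q/q\cong\Cl/q$ and $T_q\cong K_{2n}(\Z;\Z/q)$, Proposition \ref{prop:tau} says that
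\begin{equation}\label{eq:finite}
X_q/q\xrightarrow{\ \theta\ }X_q/q\xrightarrow{\ \sigma\mapsto\sigma v_q-v_q\ }T_q\to0
\end{equation}
is exact. These sequences of finite groups are compatible as $q$ varies. In the limit we find that $\kappa_V$ induces an isomorphism $X/\theta X\cong T$.

Now let $E$ be any extension. As $\kappa_E$ vanishes on $\theta X$, there is exactly one homomorphism $h\colon T\to N$ with $h\circ\kappa_V=\kappa_E$ on $X$. It is $\Z_p$-linear because $T$ is a finite $p$-group. By Lemma \ref{lem:ext} there is exactly one morphism $V\to E$. The assertions about splittings follow from the discussion before that lemma. \qed

\begin{remark}[Finite coefficients]\label{rem:finite}
We also obtain the mod $q$ form of the theorem \cite[Theorem 7.1]{FGV}: $V_q$ is initial among extensions of $\mu_q^{\otimes n}$ by a trivial module over $\Z/q[\Gal(H_q/\Q)]$. Lemma \ref{lem:ext} holds in that setting with $X_q$ in place of $X$, by the same proof, so for $q>3$ the claim follows from \eqref{eq:finite}.

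For $q=3$, note that $\Q(\mu_3)$ and $\Q(\mu_9)$ have class number one. Proposition \ref{prop:tau} gives $K_{2n}(\Z;\Z/9)=0$, and hence $K_{2n}(\Z;\Z/3)=0$. The bound \eqref{eq:bound} is valid for $q=3$, and with Theorem \ref{thm:main}(i) it shows that $c_H\colon V_3\to\mu_3^{\otimes n}$ is an equivariant isomorphism. As $X_3=0$, the lemma shows that this extension is initial.
\end{remark}

\end{document}
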